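\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Rowlinson's Theorem for Uniform Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix $r\ge3$, and let $e=\binom kr+s$ with $0<s\le\binom k{r-1}$ and $k$ large. We show that every $r$-uniform hypergraph with $e$ edges and maximum spectral radius consists of $K_k^r$ and one further vertex. The maximum is
$\binom{k-1}{r-1}+\theta^{r/(r-1)}\binom{k-1}{r-2}+O(k^{r-3})$, where $\theta=s/\binom k{r-1}$; the bound of Bai and Lu has $\theta$ in place of $\theta^{r/(r-1)}$. For $r=3$ we solve the problem exactly for all large $e$: the maximum is attained only by the better of two explicit hypergraphs. In contrast with graphs, colex segments need not be extremal, and the structure theorem can fail for small $e$.
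\end{abstract}

\textsl{keywords:} Spectral radius, Uniform hypergraph, Adjacency tensor, Rowlinson's theorem, Sum of squared degrees

\section{History}
How large can the spectral radius of a graph with $e$ edges be? Brualdi and Hoffman \cite{BH} answered this for $e=\binom k2$, and Stanley \cite{St} gave the bound $(\sqrt{8e+1}-1)/2$, which is sharp at exactly these values. The full answer, conjectured in \cite{BH}, is due to Rowlinson \cite{Row}: take the largest possible clique and attach all remaining edges to one new vertex.

For $r$-uniform hypergraphs ($r$-graphs), Bai and Lu \cite{BL} proved the analogue of Stanley's bound: $\rho(H)\le f_r(e)$, where $f_r(\binom xr)=\binom{x-1}{r-1}$ for real $x\ge r-1$. Equality holds only for complete $r$-graphs. Lu \cite{Lu} extended this to the $p$-spectral radius. Exact results are known for some classes of hypergraphs with few edges \cite{FTPL}, and for $\{0,1\}$-tensors whose number of ones is very close to a large $r$th power \cite{BL2}. For the Lagrangian, Gruslys, Letzter and Morrison \cite{GLM1,GLM2} showed that colex segments are extremal for $r=3$ and large $e$, but not always for $r\ge4$. To our knowledge, $f_r(e)$ has remained the best general bound on the spectral radius in terms of $e$. Here we prove the analogue of Rowlinson's theorem.

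We identify a hypergraph with its edge set. Put $x_f=\prod_{i\in f}x_i$ and $w_H(x)=\sum_{f\in H}x_f$. The spectral radius of the adjacency tensor of an $r$-graph $H$ is
\[
\rho(H)=\max\Big\{r\,w_H(x)\colon x\ge0,\ \sum_i x_i^r=1\Big\}.
\]
If $H$ is connected, the maximizer is unique and positive \cite{CD,FGH}; its positive multiples are the \emph{Perron vectors}. We call $H$ \emph{maximum} if it has no isolated vertices and no $r$-graph with as many edges has larger spectral radius. Throughout, we write
\[
e=\binom kr+s=\binom nr-a,\qquad n=k+1,\qquad 0<s\le\binom k{r-1}.
\]
For an $(r-1)$-graph $G$ on $[k]$, let $K_k^r+G$ be $K_k^r$ together with a new vertex whose link is $G$.

\begin{theorem}\label{T1}
For every $r\ge3$ there is $k_0$ such that, for $k\ge k_0$, every maximum $r$-graph with $e$ edges has the form $K_k^r+G$. Moreover, if $1\le p<r$ and $a\le\binom{n-p}{r-p}$, then some $p$ vertices lie in all of its $a$ non-edges.
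\end{theorem}

Let $S(G)=\sum_{i\le k}(d_G(i)-\bar d)^2$, where $\bar d$ is the average degree of $G$.

\begin{theorem}\label{T2}
Fix $r\ge3$ and let $\theta=s/\binom k{r-1}$. The maximum spectral radius of an $r$-graph with $e$ edges is
\[
\binom{k-1}{r-1}+\theta^{r/(r-1)}\binom{k-1}{r-2}+O(k^{r-3}).
\]
If $K_k^r+G$ is maximum, then $S(G)\ge(1-O(1/k))S(G')$ for every $(r-1)$-graph $G'$ on $[k]$ with $s$ edges.
\end{theorem}

For comparison, $f_r(e)=\binom{k-1}{r-1}+\theta\binom{k-1}{r-2}+O(k^{r-3})$. For small fixed $\theta$, the value of $S$ has order $\theta^{2-1/(r-1)}k^{2r-3}$ on a colex segment and order $\theta k^{2r-3}$ on a lex segment. So for every $r\ge3$ the colex $r$-graph, which is the obvious analogue of Rowlinson's graph, fails to be maximum for a positive proportion of all $e$.

For $r=3$ we find the link exactly. Let $t=\binom\ell2+b$ with $0\le b<\ell$. We define two graphs on $[k]$ with $t$ edges. The graph $C(t)$ consists of $K_\ell$ and a vertex joined to $b$ of its vertices, and
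\[
C'(t)=\begin{cases}
K_\ell\text{ with $b$ pendant edges at one vertex}&\text{if }b\le k-\ell,\\
K_{\ell+1}\text{ minus the edges of a triangle}&\text{if }b=\ell-3>k-\ell,\\
C(t)&\text{otherwise.}
\end{cases}
\]
Unused vertices of $[k]$ are isolated, and a bar denotes the complement.

\begin{theorem}\label{T3}
For large $k$, every maximum $3$-graph with $\binom k3+s$ edges is isomorphic to
\[
K_k^3+C(s)\qquad\text{or}\qquad K_k^3+\overline{C'\big(\tbinom k2-s\big)}.
\]
There is an absolute constant $c_0$ such that it is the first if $s\ge\frac12\binom k2+c_0k$, and the second if $s\le\frac12\binom k2-c_0k$.
\end{theorem}

{\bf Remark:} Theorem \ref{T1} is false without a lower bound on $k$. Take $r=3$ and $e=6$. The six triples through a fixed point of a $5$-set have spectral radius $54^{1/3}>3.775$. By Lemma \ref{thr} below, the only candidate of the form $K_4^3+G$ is $H=K_4^3\cup\{125,135\}$. The vector $y=(1.073,1,1,0.913,0.754)$ satisfies $\partial_iw_H(y)<3.775\,y_i^2$ for all $i$, so $\rho(H)<3.775$ by the Collatz--Wielandt bound \cite{FGH}.

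Our proof gives no explicit $k_0$, and for $r\ge4$ it does not in general identify $G$. By Theorem \ref{T2}, doing so would give an asymptotic solution of the problem of maximizing the sum of squared degrees of an $(r-1)$-graph of given order and size. Ahlswede and Katona \cite{AK} solved that problem for graphs. As far as we know it is open for hypergraphs; see \cite{GLM2}.

Our main tool is an expansion of the spectral radius whose second-order term is a sum of squared degrees. This connection was found for Lagrangians in \cite{GLM1,GLM2}. The second-order term has ties, and we break them with the third-order term.

Section 2 determines the number of vertices and reduces Theorem \ref{T1} to nearly complete hypergraphs. Section 3 studies sums of squared degrees, and Section 4 carries out the expansion. The three theorems are proved in Section 5.

\section{Lemmas on maximum hypergraphs}
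We argue along a sequence of would-be counterexamples with $n\to\infty$, and pass to subsequences freely. The letter $c$ denotes various positive constants. Constants may depend on $r$ and on parameters that are fixed along the sequence. Put
\[
D=\frac{n^{r-1}}{(r-1)!},\qquad z=\frac1{(r-1)D}.
\]
Let $H$ be maximum with $e$ edges, and let $\rho=\rho(H)$. Then $H$ is connected, since otherwise we could attach further edges to its best component. Let $x$ be a Perron vector. For any $r$-graph $H'$ put $\Phi_{H'}(y)=w_{H'}(y)-\frac\rho r\sum_iy_i^r$. Then
\begin{equation}\label{max}
\Phi_{H'}(y)\le0=\Phi_H(x)\qquad\text{whenever }|H'|=e,\ y\ge0.
\end{equation}
In particular $\sum_{v\in f\in H}x_f=\rho x_v^r$ for every vertex $v$.

If $\partial_i\Phi_{H'}(y)=\partial_l\Phi_{H'}(y)$, then multilinearity gives the standard identity
\begin{equation}\label{diff}
\rho(y_l^{r-1}-y_i^{r-1})+(y_l-y_i)\,\partial_i\partial_lw_{H'}(y)
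=\sum_R y_R\big(1_{R+l\in H'}-1_{R+i\in H'}\big),
\end{equation}
where $R$ runs over the $(r-1)$-sets avoiding $i$ and $l$. The next lemma is a form of the usual edge-moving argument \cite{LSQ}.

\begin{lemma}\label{thr}
If $f$ is an edge and $g$ is a non-edge of $H$, then $x_f>x_g$.
\end{lemma}
\begin{proof}
Let $H'=H-f+g$. By \eqref{max}, $x_g-x_f=\Phi_{H'}(x)\le0$. In case of equality $x$ would maximize $\Phi_{H'}$, but $\partial_v\Phi_{H'}(x)>0$ for $v\in g\setminus f$.
\end{proof}

In the rest of this section we scale $x$ so that $\sum_vx_v^r=n$.

\begin{lemma}\label{flat}
We have $\rho=(1-O(1/n))D$ and $\max_vx_v\le1+o(1)$. There is a set $U$ of $(1+o(1))n$ vertices on which $x_v=1+o(1)$ uniformly.
\end{lemma}
\begin{proof}
Clearly $\rho\ge\rho(K_k^r)=\binom{n-2}{r-1}$. Let $\psi(t)=t^r-rt+r-1\ge0$. Both $e$ and $\sum_{f\in H}x_f^r$ are at most $n^r/r!$, and $r\sum_{f\in H}x_f=\rho n$. Hence
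\[
0\le\sum_{f\in H}\psi(x_f)\le n(D-\rho)=O(D).
\]
This gives the estimate for $\rho$, and also $\sum_{f\in H}x_f^r=n^r/r!-O(D)$. For fixed $\varepsilon>0$ we have $\psi(t)\ge c(1+t^r)$ when $|t-1|\ge\varepsilon$. So the sum of $1+x_f^r$ over the edges with $|x_f-1|\ge\varepsilon$ is $O_\varepsilon(D)$.

Choose $v_1,\dots,v_r$ independently, each equal to $v$ with probability $x_v^r/n$. We have shown that $\sum_i\log x_{v_i}\to0$ in probability. Resampling $v_1$ shows that the difference of two independent copies of $\log x_{v_1}$ tends to $0$ in probability. Hence so does $\log x_{v_1}$. This gives $U$, with $\sum_{v\notin U}x_v^r=o(n)$.

Let $x_v$ be the largest entry, and fix $\varepsilon<1/2$. We split the sum $\rho x_v^r=\sum_{f\ni v}x_f$ into three parts. Edges with $f-v\subseteq U$ contribute at most $(1+o(1))Dx_v$. Edges with $x_f<\varepsilon$ contribute $O(\varepsilon D)$, since only $O(D)$ edges have weight below $1/2$. The others contribute at most $\varepsilon^{1-r}x_v^r\sum_{R\not\subseteq U}x_R^r=o(D)x_v^r$, where $R$ runs over $(r-1)$-sets. Letting $\varepsilon\to0$ gives $x_v\le1+o(1)$.
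\end{proof}

\begin{lemma}\label{dich}
For large $n$, $H$ has exactly $n$ vertices. Along a subsequence, one of the following holds:
\begin{enumerate}
\item $K_k^r\subseteq H$ and $a\ge cD$;
\item $a=o(D)$, and $x_v=1+o(1)$ uniformly over all vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\tau=x_u$ be the smallest entry of $x$, and let $x_v$ be the second smallest.

\emph{Case 1: $\lim\tau<1$.} A vertex $i\notin U$ lies in at most $(1+o(1))\rho x_i^{r-1}$ edges $R+i$ with $R\subseteq U$. So if $\lim x_i<1$, it lies in at least $cD$ non-edges of this form, each of weight $(1+o(1))x_i$. Also, every edge at $u$ has weight at most $(1+o(1))\tau$, so $d_H(u)\ge(1-o(1))\rho\tau^{r-1}$.

Suppose that $\lim x_v<1$. Then Lemma \ref{thr} gives $x_v\le(1+o(1))\tau$. For a small constant $c'>0$, form $H'$ by replacing $\lceil c'\rho\tau^{r-1}\rceil$ edges at $u$ by non-edges $R+v$ with $R\subseteq U$. Form $x'$ by multiplying $x_v$ by $1+\eta$ and $x_u$ by $1-\eta$. The terms of $\Phi_H(x')$ that are linear in $\eta$ vanish, so $\Phi_H(x')\ge-O(\eta^2\rho\tau^r)$. Thus
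\[
\Phi_{H'}(x')\ge\rho\tau^r\big(c'\eta-O(\eta^2)-o(1)\big)>0
\]
for a small fixed $\eta>0$, contrary to \eqref{max}.

Hence $x_v\to1$, and by Lemma \ref{thr} every $r$-set avoiding $u$ is an edge. Counting edges shows that $H$ has $n$ vertices, and Item 1 holds.

\emph{Case 2: $\tau\to1$.} Now every $r$-set has weight $1+o(1)$, and $d_H(u)\sim D$. If $H$ has more than $n$ vertices, there are at least $d_H(u)$ non-edges avoiding $u$. Replace the edges at $u$ by such sets, and replace $x_u$ by $0$. This raises $\Phi$ by $\rho/r-o(D)$, which is impossible. So $H$ has $n$ vertices.

Since $a<\binom{n-1}{r-1}$, there is an $r$-graph $H'$ with $e$ edges on the same vertices whose non-edges all contain $u$. We have $\Phi_{H'}(x)=o(D)$ and $\partial_u\Phi_{H'}(x)=-a+o(D)$, while $\partial_u^2\Phi_{H'}=O(D)$. If $a\ge cD$, decreasing $x_u$ by a small constant makes $\Phi_{H'}$ positive. So $a=o(D)$.
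\end{proof}

\section{Lemmas on the sum of squared degrees}
In this section $r\ge2$. Let $Q(X)=\sum_id_X(i)^2$, and let $Q_r(n,b)$ be its maximum over the $r$-graphs on $[n]$ with $b$ members. For a vector $\delta$ and a set $f$ we write $\delta(f)=\sum_{i\in f}\delta_i$.

Suppose that $1\le b=o(n^{r-1})$. After passing to a subsequence, let $j$ be the least integer such that
\[
t=\lim b\Big/\binom n{r-j}\in[1,\infty].
\]
Then $2\le j\le r$. We call $(j,t)$ the \emph{type}. The next lemma is a limiting form of a proposition in \cite{GLM2}.

\begin{lemma}\label{limit}
Let $X\subseteq\binom{[n]}r$ have $b$ members and non-increasing degrees, and suppose that $Q(X)\ge Q_r(n,b)-o(b^2)$. Along a subsequence, $d_X(i)/b\to\delta_i$ uniformly in $i$.

If $t=\infty$, then $\delta$ is the indicator of $[j-1]$.

If $t<\infty$, there are $\lceil t\rceil$ sets $C$ of size $j$, called cores, with weights $\nu(C)>0$ of sum $1$, of which $\lfloor t\rfloor$ equal $1/t$. Each core $C$ lies in $(\nu(C)+o(1))b$ members, and $\delta_i=\sum_{C\ni i}\nu(C)$. There are two possibilities:
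\begin{enumerate}
\item (sunflower) the cores are the sets $[j-1]+i$ with $j\le i<j+\lceil t\rceil$;
\item (simplex) $t>2$, and all cores lie in $[j+1]$.
\end{enumerate}
\end{lemma}
\begin{proof}
View a uniformly random member of $X$ as a point of the compact space $\{0,1\}^{\mathbb N}$, and let $\nu$ be a weak limit of its law. A fixed $(j+1)$-set lies in $o(b)$ members, so $\nu$ is supported on sets of size at most $j$. Also $\nu(C)\le1/t$ if $|C|=j$. Since $d_X(i)\le rb/i$, the normalized degrees converge uniformly and in $\ell^2$. For independent $C,C'$ with law $\nu$ we get
\[
\lim\frac{Q(X)}{b^2}=\mathbb E|C\cap C'|\le j-1+\sum_{|C|=j}\nu(C)^2\le j-1+\frac{\lfloor t\rfloor+(t-\lfloor t\rfloor)^2}{t^2}.
\]
The last fraction is read as $0$ if $t=\infty$. The first $b$ sets in lex order attain the right side, so equality holds throughout.

If $t=\infty$, this forces $\nu$ to be a point mass on a $(j-1)$-set. Otherwise it forces the stated weights, and any two cores share $j-1$ points. Such a family either has $j-1$ common points or lies in a $(j+1)$-set. The positions follow because $\delta$ is non-increasing.
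\end{proof}

\begin{lemma}\label{slot}
Fix $m\ge1$ and a nonempty finite set $I$. Let $V$ be disjoint from $I$, with $N=|V|$ large. If $W$ consists of $b$ sets of the form $(I-i)\cup R$, where $i\in I$ and $R\in\binom Vm$, then
\[
Q(W)\le(|I|-2)b^2+Q_{m+1}(N+1,b).
\]
\end{lemma}
\begin{proof}
Let $L_i=\{R\colon(I-i)\cup R\in W\}$, and write $I=\{0,\dots,h\}$ with $|L_0|$ largest. Then $Q(W)=(|I|-2)b^2+Q'$, where
\[
Q'=\sum_i|L_i|^2+\sum_{v\in V}d_W(v)^2.
\]
Let $Z=\{v_1,\dots,v_h\}$ consist of $h$ vertices of smallest degree in $V$. Let $\mu$ be the smallest degree in $V\setminus Z$; then $\mu\le mb/(N-h)\le|L_0|$. Add a new vertex $v_0$ to $V$.

Map each pair $(i,R)$ with $R\in L_i$ to $R+v_i$ if $v_i\notin R$, and to $R+v_0$ otherwise. For fixed $i$ this map is injective, and its images contain $v_i$. Keep one preimage of each image, and call the other pairs spare. If $R\cap Z=\emptyset$, the image determines $(i,R)$. So every spare pair has $R\cap Z\ne\emptyset$.

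Assign to the spare pairs distinct $(m+1)$-subsets of $V\setminus Z$, so that the set assigned to $(i,R)$ contains $R\setminus Z$. Hall's theorem allows this, because each pair has at least $N-h-m$ choices and each set is a choice for only $O(1)$ pairs.

The images and the assigned sets form an $(m+1)$-graph $X$ on $V+v_0$ with $b$ members. No degree in $V\setminus Z$ has decreased. Moreover $d_X(v_i)=|L_i|+\gamma_i$, where $\gamma_i\ge0$, and $\gamma_i\le d_W(v_i)$ for $i\ge1$. Counting total degree shows that $\gamma_0$ and the increases in $V\setminus Z$ add up to $\sum_{i\ge1}(d_W(v_i)-\gamma_i)$. These increases are added to numbers that are at least $\mu$. Hence
\[
Q(X)-Q'\ge\sum_{i\ge1}\Big(\gamma_i^2-d_W(v_i)^2+2\mu\big(d_W(v_i)-\gamma_i\big)\Big)\ge0.\qedhere
\]
\end{proof}

Kong and Ge \cite{KG} and Huang, Katona and Yue \cite{HKY} describe the maximizers of $Q$ for certain sizes $b$. We need a statement that covers all $b=o(n^{r-1})$. A \emph{star} is a family whose members have a common vertex.

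\begin{lemma}\label{star}
If $b=o(n^{r-1})$ and $n$ is large, then $Q_r(n,b)$ is attained by a star; that is, $Q_r(n,b)=b^2+Q_{r-1}(n-1,b)$. Consequently, if $b=o(N^m)$ in Lemma \ref{slot}, then
\begin{equation}\label{one}
Q(W)\le(|I|-1)b^2+Q_m(N,b),
\end{equation}
and this bound is attained by sets that all omit the same prescribed $i\in I$.
\end{lemma}
\begin{proof}
Inequality \eqref{one} follows from the first assertion for $Q_{m+1}(N+1,b)$. To prove that assertion, take a sequence of counterexamples with $r$ minimal. Let $X$ be optimal, with non-increasing degrees, and apply Lemma \ref{limit}. Exchanging $f\in X$ for $g\notin X$ changes $Q$ by $2d_X(g)-2d_X(f)+|f\triangle g|$. Since $\delta$ has finite support, for large $n$ we get
\begin{equation}\label{exch}
\delta(f)\ge\delta(g)\qquad(f\in X,\ g\notin X).
\end{equation}
By the minimality of $j$, some non-member contains $[j-1]$. If $t=\infty$, then \eqref{exch} makes $X$ a star. So $t<\infty$.

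In particular, $\lim b/\binom n{r-2}$ is finite for every sequence of counterexamples with this $r$ along which it exists. Choose our sequence so that this limit exceeds its infimum by less than $1$. Let $X_0$ be the family of all $r$-sets containing $[j]$.

\emph{Step 1: we may assume that $X_0\subseteq X$.} Suppose not. Apply \eqref{exch} to a member avoiding $1$ and a non-member containing $[j]$. It gives $j-\delta_1\ge\delta([j])=j-1+1/t$, so $\delta_1\le1-1/t$. Hence we have a simplex with $\delta_1=\dots=\delta_{j+1}$ and $t=j+1$.

By \eqref{exch}, $X$ lies in $A=\{f\colon|f\cap[j+1]|\ge j\}$ and includes every $r$-set containing $[j+1]$. The nonempty family $W=A\setminus X$ has size $o(n^{r-j})$, so $j<r$. It has the form in Lemma \ref{slot} with $I=[j+1]$ and $m=r-j$. Now
\[
Q(X)=Q(A)-2\sum_{f\in W}d_A(f)+Q(W),
\]
and $d_A(f)$ is the same for all sets of that form. As $m+1<r$, we may use \eqref{one} to replace $W$ by a family whose members all omit $1$. The new $X$ is optimal, has the same $\delta$ and the same cores, and contains $X_0$.

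\emph{Step 2.} Write $X=X_0\cup X_1\cup X_2$, where the members of $X_1$ omit one point of $[j]$ and those of $X_2$ omit at least two. Each core omits at most one point of $[j]$, so $|X_2|=o(b)$. For $f\in X_2$ we have $\delta(f)\le j-\delta_{j-1}-\delta_j<j-1$. Thus deleting $X_2$ lowers $Q$ by at most $2(j-1-c)b|X_2|$.

Inequality \eqref{one} is available for $X_1$, with $I=[j]$ and $m=r-j+1$. If $j\ge3$, this is because $m+1<r$. If $j=2$, it follows from $|X_1|\le b-\binom{n-2}{r-2}$ and the choice of our sequence. The number $d_{X_0}(f)$ is the same for all sets omitting exactly one point of $[j]$. So we can replace $X_1$ by a family of sets meeting $[j]$ in $[j-1]$, without lowering $Q(X_0\cup X_1)$.

Finally add $|X_2|$ new sets containing $[j-1]$; there is room by the minimality of $j$. This raises $Q$ by at least $2(j-1-o(1))b|X_2|$. We have obtained an optimal star, a contradiction.
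\end{proof}

\section{Lemmas on nearly complete hypergraphs}
In this section we assume Item 2 of Lemma \ref{dich}. Label and scale so that $x_1\le\dots\le x_n$ and $\sum_ix_i=n$. Let $F$ be the family of the $a$ non-edges. By Lemma \ref{thr}, $F$ is \emph{shifted}: it is closed under replacing an element of a member by a smaller element outside that member.

Let $E_l$ be the $l$th elementary symmetric polynomial, and let $\|\cdot\|$ be the Euclidean norm. For $P\subseteq\binom{[n]}r$ with $|P|\le a$, let $\Lambda(P)$ be the maximum of
\[
\Phi_{\overline P}(y)=E_r(y)-w_P(y)-\frac\rho r\sum_iy_i^r
\]
on $\Omega=\{y\in[\frac12,2]^n\colon\sum_iy_i=n\}$. By \eqref{max}, $F$ maximizes $\Lambda$ among families of size $a$.

On $\Omega$, the off-diagonal entries of the Hessian of $E_r$ are $E_{r-2}(y)+O(n^{r-3})$, and the Hessian of $w_P$ has norm $O(a)$. So, as a form on vectors with sum zero,
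\begin{equation}\label{hess}
-\nabla^2\Phi_{\overline P}(y)=(r-1)\rho\,\mathrm{diag}(y_i^{r-2})+O(n^{r-2}+a),
\end{equation}
with the error in operator norm. The projection of $\nabla\Phi_{\overline P}(\mathbf 1)$ to these vectors has norm $O(a)$. By strong concavity the maximizer $y^P$ is unique, and $\|y^P-\mathbf 1\|=O(za)=o(1)$. In particular \eqref{diff} applies to $\overline P$ and $y^P$, and $y^F=x$.

\begin{lemma}\label{expand}
Let $y=y^P$, and let $M$ be the operator on zero-sum vectors given by \eqref{hess}. Let $X$ be disjoint from $P$, with $|X|=b=a-|P|$ and degree vector $d$. Let $g$ be the zero-sum projection of $\nabla w_X(y)$. Then $\|y^{P\cup X}-y+zd\|=o(zb)$, and
\[
\Lambda(P\cup X)=\Lambda(P)-w_X(y)+\tfrac12\langle g,M^{-1}g\rangle+z^2\big(T(X)+o(b^3)\big),
\]
where
\[
T(X)=\frac{r-2}6\sum_id_i^3-\sum_{f\in X}\sum_{\{i,l\}\subseteq f}d_id_l.
\]
\end{lemma}
\begin{proof}
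We have $\|g-d\|=o(b)$, and $zM$ tends to the identity in norm. By strong concavity, $\|y^{P\cup X}-y\|=O(zb)$. For zero-sum $h$ with $\|h\|=O(zb)$, Taylor's formula gives
\begin{align*}
\Phi_{\overline{P\cup X}}(y+h)={}&\Lambda(P)-w_X(y)-\langle g,h\rangle-\tfrac12\langle h,Mh\rangle\\
&-\frac{r-2}{6z}\sum_ih_i^3-\sum_{f\in X}\sum_{\{i,l\}\subseteq f}h_ih_l+o(z^2b^3).
\end{align*}
Here the third-order remainders of $E_r$ and $w_{P\cup X}$ are $O(n^{r-3/2}\|h\|^3)$ and $O(a\|h\|^3)$, and both are $o(z^2b^3)$. The second line is $O(z^2b^3)=o(zb^2)$. So the maximizing $h$ is within $o(zb)$ of $-M^{-1}g$, which is within $o(zb)$ of $-zd$. At both the maximizing $h$ and $-M^{-1}g$, the second line equals $z^2(T(X)+o(b^3))$.
\end{proof}

We shall remove longer and longer lex segments from $F$. Fix an integer $q$ and a set $\sigma$ with $|\sigma|<r$, such that either $q=0$ and $\sigma=\emptyset$, or $1\in\sigma\subseteq[q-1]$. Put
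\begin{gather*}
Y=[q]\setminus\sigma,\qquad V=[n]\setminus[q],\qquad m=r-|\sigma|,\qquad B=n^{m-1},\\
P=\Big\{f\in\binom{[n]}r\colon\min(f\triangle\sigma)\in Y\Big\},\qquad X=F\setminus P,\qquad b=|X|,\qquad y=y^P.
\end{gather*}
We call $(q,\sigma)$ a \emph{stage} if $P\subseteq F$ and $1\le b=o(B)$. Note that $m\ge2$ at every stage. An $r$-set $f$ is \emph{regular} if $f\cap[q]=\sigma$.

Consider a stage with $q>0$. Then $B$ and $a$ are $O(n^{r-2})$, and $\|y-\mathbf1\|=O(1/n)$. For $i\in\sigma+q$ put
\[
\sigma_i=(\sigma\setminus\{i\})\cup\{l\in Y\colon l>i\}.
\]
Every $f\notin P$ has $f\cap[q]\subseteq\sigma_i$ for some $i$. We say that $f$ has \emph{class} $i$ if equality holds. Thus the regular sets form class $q$. Let $I$ consist of $q$ and those $i\in\sigma$ for which $q$ is the only larger element of $Y$. Then $P$, and hence $y$, is invariant under permutations of $I$ and of $V$.

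\begin{lemma}\label{weights}
At a stage with $q>0$ we have $y_n-y_q\ge czB$. All sets with class in $I$ have the same weight $y_f=\omega$. Sets with class outside $I$ have $y_f\ge\omega+czB/n$. Sets outside $P$ with no class have $y_f\ge\omega+czB$.
\end{lemma}
\begin{proof}
Since $P$ is shifted, \eqref{diff} gives $y_1\le\dots\le y_n$. Put $u_i=\log(y_n/y_i)$, which vanishes on $V$. For $i<l$ let
\[
P(i,l)=\{f\in P\colon i\in f,\ l\notin f,\ f-i+l\notin P\}.
\]
Define
\[
\phi(u)=\rho y_n^r\big(\exp(-u)-\exp(-ru)\big)+E_{r-2}(y)y_n^2\big(\exp(-u)-\exp(-2u)\big).
\]
Then $\phi(0)=0$. For $u=o(1)$ the function $\phi$ is concave, hence subadditive, and $\phi'\sim1/z$. Multiplying \eqref{diff} by $y_i$ gives
\begin{equation}\label{piv}
w_{P(i,l)}(y)\le\phi(u_i-u_l),\qquad w_{P(i,n)}(y)=(1+O(n^{-2}))\phi(u_i).
\end{equation}
For the second formula, note that $d_P(n)=O(n^{r-3})$, and so $\partial_i\partial_nw_{\overline P}(y)=E_{r-2}(y)+O(n^{r-3})$. As $|P(q,n)|\ge cB$, we get $u_l\ge u_q\ge czB$ for all $l\le q$.

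The assertion for classes in $I$ follows by symmetry. Let $i\in\sigma\setminus I$, and let $l_0<\dots<l_h$ be the elements of $Y$ above $i$, so that $h\ge1$. Let $A$ be the family of all $f$ with $\min(f\triangle\sigma)\in\{l_1,\dots,l_h\}$. Then $A\subseteq P(i,l_0)$ and $|A|\ge cB$. Since $m\ge2$, a fraction at least $1/n$ of the members of $A$ contain $n$. The families $P(l_1,n),\dots,P(l_h,n)$ are disjoint subfamilies of $A$ whose members avoid $n$. By \eqref{piv},
\[
\phi(u_{l_1}+\dots+u_{l_h})\le\phi(u_{l_1})+\dots+\phi(u_{l_h})\le\Big(1-\frac1{2n}\Big)w_A(y)\le\phi(u_i-u_{l_0})-\frac{cB}n.
\]
Hence $u(\sigma)-u(\sigma_i)=u_i-u_{l_0}-\dots-u_{l_h}\ge czB/n$, which is the assertion for class $i$. Finally, passing from some $\sigma_i$ to a proper subset lowers $u(\sigma_i)$ by at least $u_q\ge czB$.
\end{proof}

\begin{lemma}\label{stage}
At every stage, all but $o(b)$ members of $X$ are regular. The $m$-graph $L=\{R\subseteq V\colon\sigma\cup R\in X\}$ on $V$ satisfies the hypotheses of Lemma \ref{limit}, and its limit is not a simplex.
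\end{lemma}
\begin{proof}
The degrees of $L$ are non-increasing because $F$ is shifted. Let $(j,t)$ be the type of $b$ for $m$-graphs on $V$. Choose $L^*\subseteq\binom Vm$ attaining $Q_m(|V|,b)$. If $t<\infty$, then $j-1$ applications of Lemma \ref{star} let us choose $L^*$ with $j-1$ common vertices, so that its limit is a sunflower. Put $X^*=\{\sigma\cup R\colon R\in L^*\}$. We apply Lemma \ref{expand} to both sides of
\begin{equation}\label{cmp}
\Lambda(P\cup X^*)\le\Lambda(P\cup X).
\end{equation}
Our first aim is to show that almost all members of $X$ are regular, and that
\begin{equation}\label{aim}
Q(X)\ge Q(X^*)-o(b^2),\qquad T(X)\ge T(X^*)-o(b^3).
\end{equation}

If $q=0$, then all sets are regular, $y=\mathbf1$, and $M$ is scalar. So \eqref{cmp} reads
\[
0\le\big(\tfrac12+o(1)\big)\big(Q(X^*)-Q(X)\big)\le z\big(T(X)-T(X^*)+o(b^3)\big).
\]
This gives \eqref{aim}, since $T=O(b^3)$ and $zb=o(1)$.

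Let $q>0$. Some regular set is not in $F$, and $\|x-y\|=O(zb)=o(zB)$. So by Lemmas \ref{thr} and \ref{weights}, every member of $X$ has a class. Let $b_i$ be the number of members of class $i\in I$. Call the other members \emph{stray}, and let $b'$ be their number. Then
\begin{equation}\label{first}
w_X(y)-w_{X^*}(y)\ge czBb'/n.
\end{equation}

For $l\in Y-q$, choose distinct vertices $v_l\in V$, each lying in $O(b'/n)$ stray members. Delete those members, at a cost of $O(bb'/n)$ in $Q$. In the other stray members replace each $l$ by $v_l$. This creates no repeated sets and does not lower $Q$. The result has the form in Lemma \ref{slot}, with $\sigma+q$ as the fixed set. By \eqref{one},
\begin{equation}\label{second}
Q(X)\le Q(X^*)+O(bb'/n).
\end{equation}

We turn to the quadratic term. The vector $\nabla w_X(y)$ is within $O(b'/n)$ of $(\omega d_i/y_i)_i$. Using the latter in the definition of $g$ changes $\langle g,M^{-1}g\rangle$ by $O(zbb'/n)$, and turns it into a quadratic form $\mathcal Q(d)$. For $X^*$ there is no error. By \eqref{hess}, $\mathcal Q$ differs from $z(\|d\|^2-(\sum_id_i)^2/n)$ by a form of norm $O(z/n)$.

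Write $d=d_0+d_I+d_V$, where $d_0$ is constant on $I$ and on $V$, and $d_I,d_V$ are zero-sum vectors supported on $I$ and $V$. By symmetry,
\begin{align*}
\mathcal Q(d)&=\mathcal Q(d_0)+\alpha\|d_I\|^2+\beta\|d_V\|^2\\
&=\beta\|d\|^2+(\alpha-\beta)\|d_I\|^2+\big(\mathcal Q(d_0)-\beta\|d_0\|^2\big),
\end{align*}
where $\alpha$ and $\beta$ are $z(1+O(1/n))$. If $|I|=1$, then $d_I=0$, and we put $\alpha=\beta+z^2B$. The vectors $d_0$ for $X$ and $X^*$ have equal sums and are at distance $O(b')$. Also $\|d_I\|^2=\sum_{i\in I}b_i^2-(b-b')^2/|I|$. Therefore
\begin{equation}\label{third}
\mathcal Q(d_{X^*})-\mathcal Q(d_X)=\beta\big(Q(X^*)-Q(X)\big)+(\alpha-\beta)\Big(b^2-\sum_{i\in I}b_i^2\Big)+O\Big(\frac{zbb'}n\Big).
\end{equation}

We claim that $\alpha-\beta\ge cz^2B$. Let $i,l\in I$ be distinct. Evaluating $M$ on differences of unit vectors gives
\[
\frac{\omega^2}\alpha=(r-1)\rho y_q^r+\sum_{\{i,l\}\subseteq f\notin P}y_f,\qquad
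\frac{\omega^2}\beta=(r-1)\rho y_n^r+\sum_{\{n-1,n\}\subseteq f\notin P}y_f.
\]
Since $P$ is shifted, the permutation $(i\ \,n{-}1)(l\ \,n)$ maps the sets in the first sum to sets in the second, without lowering their weights. Moreover $\rho(y_n^r-y_q^r)\ge cB$ by Lemma \ref{weights}. The claim follows.

Insert \eqref{first}, \eqref{second} and \eqref{third} into \eqref{cmp}. As $b=o(B)$, the term \eqref{first} absorbs the errors $O(zbb'/n)$. We obtain
\begin{multline*}
c\bigg(\frac{Bb'}n+\max\{Q(X^*)-Q(X),0\}+zB\Big(b^2-\sum_{i\in I}b_i^2\Big)\bigg)\\
\le z\big(T(X)-T(X^*)+o(b^3)\big)=O(zb^3).
\end{multline*}
All three terms on the left are nonnegative. Since $nzb=O(1)$ and $b=o(B)$, we get \eqref{aim}, $b'=o(b)$, and $\sum b_i^2=(1-o(1))b^2$. Shiftedness gives $b_q\ge b_i$ for all $i\in I$. Hence $b_q=(1-o(1))b$, as required.

For every $q$, the first part of \eqref{aim} now gives $Q(L)\ge Q(L^*)-o(b^2)$, so Lemma \ref{limit} applies to $L$. Suppose that $t<\infty$, and extend $\delta$ by $1$ on $\sigma$ and $0$ on $Y$. Then
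\[
\lim\frac{T(X)}{b^3}=\frac{r+1}6\sum_i\delta_i^3-\frac12\sum_C\nu(C)\,\delta(\sigma\cup C)^2,
\]
and likewise for $X^*$. Both limits have the same list of weights $\nu(C)$, and in both $\delta(\sigma\cup C)=|\sigma|+j-1+\nu(C)$. The sum $\sum_{i\in V}\delta_i^3$ equals $j-1+\sum\nu(C)^3$ for a sunflower, and $j-2+3\sum\nu(C)^2-\sum\nu(C)^3$ for a simplex. The first exceeds the second by
\[
1-3\sum\nu(C)^2+2\sum\nu(C)^3=6\sum_{\{C,C',C''\}}\nu(C)\nu(C')\nu(C''),
\]
where the last sum is over triples of distinct cores. A simplex has at least three cores, so it would contradict the second part of \eqref{aim}.
\end{proof}

\section{Proofs of the main theorems}
\begin{proof}[Proof of Theorem \ref{T1}]
Under Item 1 of Lemma \ref{dich}, only $p=1$ can occur, and we are done. Assume Item 2, and let $a\le\binom{n-p}{r-p}$. We show that every member of $F$ contains $[p]$. The case $p=1$, whose hypothesis always holds, then gives $H=K_k^r+G$.

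Suppose that $f\in F$ does not contain $[p]$. Consider any stage with $f\in X$. Let $(j,t)$ be the type of $L$, let $\delta=\lim d_X/b$, and put $K=\{q+1,\dots,q+j-1\}$. Lemma \ref{expand} gives $x_g=y_g-zb(\delta(g)+o(1))$ for every $r$-set $g$. If $g$ is regular, then $y_g\le y_f$, by Lemma \ref{weights} or because $y=\mathbf1$. So Lemma \ref{thr} shows that
\begin{equation}\label{full}
\text{every regular $g$ with $\delta(g)>\delta(f)$ belongs to $F$.}
\end{equation}

Start with the stage $(0,\emptyset)$. The bound on $a$ gives $j\ge p$. If $j=p$, then $t=1$ and $\delta$ is the indicator of $[p]$. By \eqref{full}, $F$ then contains all $r$-sets containing $[p]$ as well as $f$, which is too many. Hence $[p]\subseteq K$.

Now take any stage with $f\in X$ and $[p]\subseteq\sigma\cup K$. By Lemma \ref{stage}, $\delta=1$ on $\sigma\cup K$. The other entries of $\delta$ have sum $0$ if $t=\infty$, and sum $1$ otherwise. If $t=\infty$, then by \eqref{full} all regular sets containing $K$ belong to $F$, contrary to the minimality of $j$. So $t<\infty$, and $\delta(f)\le|\sigma\cup K|$. By \eqref{full}, every regular set containing a core of $L$ belongs to $F$. Hence $t$ is an integer.

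Put $q'=q+j-1+t$ and $\sigma'=\sigma\cup K$. The family $P'$ defined by $(q',\sigma')$ consists of $P$ and the regular sets containing a core. Thus $P'\subseteq F$, $f\notin P'$, and $|F\setminus P'|=o(b)=o(n^{m-j})$. So $(q',\sigma')$ is again a stage with the two properties above, and $m'=m-j+1<m$. This descent never stops, although $m\ge2$ at every stage. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We may assume that $k$ is large, so that $H=K_k^r+G$. Scale $x$ so that $\sum_{i\le k}x_i=k$, and let $\tau$ be the weight of the new vertex. By \eqref{diff}, $\tau$ is the smallest entry, and $x_i=1+O(1/k)$ for $i\le k$. Put
\[
\varphi(\lambda)=\binom kr+s\lambda-\frac\rho r(k+\lambda^r).
\]
By \eqref{max}, $\varphi(\lambda)\le0$ for all $\lambda\ge0$. Let $G'$ have $s$ edges, and let $h\in\mathbb R^k$ have sum zero and entries $O(1/k)$. As in \eqref{hess},
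\[
\Phi_{K_k^r+G'}(\mathbf1+h,\tau)=\varphi(\tau)+\tau\langle d_{G'},h\rangle-\frac{1+O(1/k)}{2z}\|h\|^2.
\]
Apply this to $G'$ with $h_i=z\tau(d_{G'}(i)-\bar d)$, and to $G$ with $h_i=x_i-1$. By \eqref{max} and the Cauchy--Schwarz inequality,
\[
(1-O(1/k))\tfrac12z\tau^2S(G')\le-\varphi(\tau)\le(1+O(1/k))\tfrac12z\tau^2S(G)=O(k^{r-2}).
\]
This proves the second assertion. It also shows that
\[
\max_{\lambda\ge0}\varphi(\lambda)=\binom kr-\frac{\rho k}r+\frac{r-1}r\,s\Big(\frac s\rho\Big)^{1/(r-1)}
\]
has absolute value $O(k^{r-2})$. Since $s/\rho=\theta(1+O(1/k))$, multiplying by $r/k$ gives the formula for $\rho$.
\end{proof}

For Theorem \ref{T3} we recall some facts about threshold graphs, that is, graphs with nested neighborhoods. Up to isomorphism, those on $\{0,\dots,m\}$ correspond to the sets $A\subseteq[m]$: each $i\in A$ is joined to all smaller vertices. The complement corresponds to $[m]\setminus A$. Let $\lambda_1>\lambda_2>\cdots$ be the elements of $A$. If the vertices are relisted by non-increasing degree, the later neighbors of the $i$th vertex are the next $\lambda_i$ vertices, and
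\begin{equation}\label{QA}
Q=\sum_i\big(\lambda_i^2+(4i-3)\lambda_i\big).
\end{equation}
Call $A$ \emph{basic with parameter $p$} if it has one of the forms
\[
[p]\setminus\{q\}\ \ (0\le q\le p),\qquad[p]\cup\{q\}\ \ (q>p),\qquad[p]\setminus\{1,2\}.
\]

\begin{theorem}[\'Abrego, Fern\'andez-Merchant, Neubauer and Watkins {\cite[Theorem 2]{AFNW}}]\label{six}
If the graph of $A\subseteq[m]$ maximizes $Q$ among graphs of the same order and size, then $A$ or $[m]\setminus A$ is basic.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{T3}]
We keep the notation of the previous proof. By Lemma \ref{thr}, $G$ is a threshold graph. Let $A\subseteq[k-1]$ encode it, and put $A_m=A\cap[m]$. Put
\[
\zeta=\frac\tau{2\rho+k-2}\le\frac{1+o(1)}{k^2},\qquad\kappa=\frac{2\rho-2}{2\rho+k-2}=1-O(1/k).
\]
For a graph $G'$ with $s$ edges and a zero-sum vector $v$, we have exactly
\begin{equation}\label{cubic}
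\Phi_{K_k^3+G'}(\mathbf1+\zeta v,\tau)=\varphi(\tau)+\frac{\tau\zeta}2\Big(2\langle d_{G'},v\rangle-\|v\|^2+2\zeta\,\Gamma(G',v)\Big),
\end{equation}
where $\Gamma(G',v)=w_{G'}(v)-\frac\kappa6\sum_iv_i^3$.

Write $x_i=1+\zeta u_i$ and $d=d_G$. By \eqref{diff}, $u_l-u_i$ has the sign of $d_l-d_i$ and is $O(|d_l-d_i|)$. So $u_i=O(k)$, and stationarity in \eqref{cubic} gives $u_i=d_i-\bar d+O(1)$.

\emph{Step 1: two optimality properties.} Take $v=u'=u+d_{G'}-d$ in \eqref{cubic}. By \eqref{max},
\[
Q(G')-Q(G)\le2\zeta\big(\Gamma(G,u)-\Gamma(G',u')\big).
\]
Interpolate linearly from $(G,u)$ to $(G',u')$, using edge weights. At an intermediate point $(\widetilde G,v)$, the derivative of $\Gamma$ is $\sum_{il\in G'\setminus G}\xi_{il}-\sum_{il\in G\setminus G'}\xi_{il}$, where
\[
\xi_{il}=v_iv_l-\tfrac\kappa2(v_i^2+v_l^2)+N_i+N_l,\qquad N_i=\partial_iw_{\widetilde G}(v).
\]
We deduce the following.
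\begin{enumerate}
\item[(a)] If $G'\ne G$ is a threshold graph with $s$ edges, and both graphs are listed by non-increasing degree, then $Q(G')-Q(G)<2|G'\setminus G|$.
\item[(b)] For fixed $m$ and large $k$, the graph of $A_m$ maximizes $Q$ among graphs of the same order and size.
\end{enumerate}

For (a), note that any $\mu k$ vertices of a graph on $[k]$ satisfy
\[
\sum(d_i-\bar d)\le\big(\mu^2(1-\mu)+\mu(1-\mu)\max\{1-2\mu,0\}\big)k^2\le\tfrac4{27}k^2.
\]
Indeed, each edge contributes its number of ends in the set, minus $2\mu$. Over an initial segment the sum is nonnegative. Each neighborhood in $G$ or $G'$ is an initial segment, up to one vertex, so $-O(k)\le N_i\le\frac4{27}k^2+O(k)$. Now $\xi_{il}=N_i+N_l-\frac12(v_i-v_l)^2+O(k)$. Thus the $\xi_{il}$ lie in an interval of length $(\frac8{27}+\frac12+o(1))k^2<\frac45k^2$, which gives (a).

For (b), change $G$ only inside the vertex set of the graph of $A_m$. These $m+1$ vertices have the same outside neighbors, and $v$ varies by $O(1)$ on them. So the relevant $\xi_{il}$ vary by $O(k)$, and the integer $Q(G')-Q(G)$ is at most $O(1/k)$. This proves (b).

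Complementation preserves differences of $Q$ between graphs of equal size, so (a) and (b) also hold for $\overline G$. A change inside $A_m$ that preserves its sum alters $Q(G)$ by as much as it alters $Q$ of the graph of $A_m$.

\emph{Step 2: if $m\to\infty$ and $A_m$ or $[m]\setminus A_m$ is basic, then one of them is basic with parameter $p>3m/5$.} By symmetry, suppose that $A_m$ is basic with $p\le3m/5$.

If $p\to\infty$, the graph of $A_{\lfloor5p/3\rfloor}$ has $p^2/2+O(p)$ edges and $Q=p^3+O(p^2)$. A threshold graph of the same order and size with as many dominating vertices as possible has $p/3+O(1)$ of them, and has $Q=\frac{29}{27}p^3+O(p^2)$. This contradicts (a).

So $A_m$ consists of a fixed set and possibly one element $q\to\infty$. By (b), any two edges of the graph of the fixed set meet. Hence that set is empty, a singleton, or $\{1,2\}$. If $q$ is present, $q<m$ and $1\in A_m$, then replacing $1$ and $q$ by $q+1$ moves one edge and gains $2q-O(1)$, contrary to (a). Thus $A_m$ is empty, a singleton, $\{1,2\}$, $\{1,m\}$ or $\{1,2,m\}$. In each case its complement is basic with parameter at least $m-1$.

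\emph{Step 3: $A$ or $[k-1]\setminus A$ is basic.} Otherwise take the least $m$ for which neither $A_m$ nor $Z=[m]\setminus A_m$ is basic. By (b) and Theorem \ref{six}, $m\to\infty$. By Step 2 and symmetry, we may assume that $A_{m-1}$ is basic with $p>3(m-1)/5$. Then $m\in A$. Put $g=m-1-p<2(m-1)/5$. In each of the three cases, we use \eqref{QA} to find a change that contradicts (a).

(i) Suppose that $A_{m-1}=[p]\setminus\{q\}$. Since $A_m$ is not basic, $1\le q<p$ and $g\ge1$. We have $Z=\{q,p+1,\dots,m-1\}$. Let $h=\min\{g,q\}$. In $Z$, replace $m-h$ by $m$ and $q$ by $q-h$, discarding a zero. This moves $h$ edges and gains $2h(m+h-1-q-2g)$. The gain is $2h(p-q)$ if $h=g$, and at least $2h(m-1)/5$ if $h=q$. Both are at least $2h$.

(ii) Suppose that $A_{m-1}=[p]\cup\{q\}$. By (i), we may assume that $h'=q-p-2\ge1$. Replace $A_{m-1}$ by $[p+2]\setminus\{q'\}$, where $q'=p+1-h'\ge m/5$. This moves $h'$ edges and preserves $Q$. Then make the change in (i), with $g'=g-2\ge h'$ in place of $g$. If $g'\le q'$, we gain $2g'(h'+1)\ge2(g'+h')$ by moving at most $g'+h'$ edges in all. Otherwise we gain at least $cm^2$ by moving $O(m)$ edges.

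(iii) Suppose that $A_{m-1}=[p]\setminus\{1,2\}$. Then $g\ge1$. In $Z$, replace $1$ and $m-1$ by $m$. This moves one edge and gains $2m-4g-6\ge2$.

\emph{Step 4: breaking the ties.} By Steps 2 and 3, some $J\in\{G,\overline G\}$ is encoded by a basic set with $p>3(k-1)/5$. Write $|J|=\binom\ell2+b$ with $0\le b<\ell$. Then $J$ is one of the following:
\begin{itemize}
\item $J_1=C(|J|)$;
\item $J_2$, which is $K_\ell$ with $b$ pendant edges at one vertex, where $2\le b\le k-\ell$;
\item $J_3$, which is $K_{\ell+1}$ minus a triangle, where $b=\ell-3>k-\ell$.
\end{itemize}
For fixed $\tau$, $\sum_{i\le k}x_i$ and $\sum_{i\le k}x_i^2$, the function $\Phi$ is a constant plus $\tau w_G(x)-\frac{\rho-1}3\sum_{i\le k}x_i^3$. We use this to exclude two configurations from $G$.

The first consists of four vertices with the same outside neighbors that induce $K_{1,3}$. The center has weight $\alpha+3\eta$ and the leaves have weight $\alpha-\eta$, for some $\eta>0$. Replace the star by the triangle on its leaves, and replace $\eta$ by $-\eta$. The sum and the sum of squares are unchanged, $w_G$ grows by $12\eta^2$, and the sum of cubes drops. This contradicts \eqref{max}.

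The second consists of a clique $K$ and a disjoint independent set $O$, both of size $b\ge2$, with the following properties. Within each of the two sets, all vertices have the same neighbors outside $K\cup O$. No vertex of $O$ has larger degree than a vertex of $K$. The edges between the sets form $K'\times O$, where $\emptyset\ne K'\subsetneq K$.

In this situation $x=\beta$ on $O$ and $x=\alpha+h$ on $K$, where $\alpha\ge\beta$ are constants, $h(K)=0$ and $h(K')>0$. Fix a bijection from $K$ to $O$. Give $K$ the constant weight $\alpha$ and $O$ the weights $\beta+h$, and replace $K'\times O$ by $K\times O'$, where $O'$ is the image of $K'$. The sum and the sum of squares are unchanged. The sum of cubes drops by $3(\alpha-\beta)\|h\|^2\ge0$, and $w_G$ grows by $\frac12\|h\|^2+b(\alpha-\beta)h(K')>0$. This again contradicts \eqref{max}.

The first configuration occurs in $J_3$, on the missing triangle and one more vertex of $K_{\ell+1}$. The second occurs in $J_2$, with $O$ the set of pendant vertices and $|K'|=1$. So if $J=G$, then $G=C(s)$.

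Let $v_0$ be the vertex attached to $K_\ell$ in $J_1$. If $b=\ell-3$, the first configuration occurs in $\overline{J_1}$, on $v_0$ and its three non-neighbors in $K_\ell$. If $2\le b\le k-\ell$, the second occurs in $\overline{J_1}$. Here $O$ is the $J_1$-neighborhood of $v_0$, the set $K$ consists of $v_0$ and $b-1$ isolated vertices of $J_1$, and $K'=K-v_0$. So if $J=\overline G$, then $\overline G=C'(\binom k2-s)$.

\emph{Step 5: the range of $s$.} Let $|J|=\gamma\binom k2$, so that $\gamma>1/3$. Then $Q(J)=\gamma^{3/2}k^3+O(k^2)$. The complement of $C(\binom k2-|J|)$ has the same size as $J$, and has $Q=((1-\gamma)^{3/2}+2\gamma-1)k^3+O(k^2)$. By (a),
\[
\gamma^{3/2}-(1-\gamma)^{3/2}-2\gamma+1=\big(\sqrt\gamma-\sqrt{1-\gamma}\big)\big(1-\sqrt\gamma\big)\big(1-\sqrt{1-\gamma}\big)\ge-O(1/k).
\]
Hence $\gamma\ge\frac12-O(1/k)$, which proves the last assertion.
\end{proof}

\begin{thebibliography}{99}

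\bibitem{AFNW} B. M. \'Abrego, S. Fern\'andez-Merchant, M. G. Neubauer, and W. Watkins, Sum of squares of degrees in a graph, {\it J. Inequal. Pure Appl. Math.} 10 (2009); arXiv:0808.2234.

\bibitem{AK} R. Ahlswede and G. O. H. Katona, Graphs with maximal number of adjacent pairs of edges, {\it Acta Math. Acad. Sci. Hungar.} 32 (1978) pp. 97--120.

\bibitem{BL} S. Bai and L. Lu, A bound on the spectral radius of hypergraphs with $e$ edges, arXiv:1705.01593.

\bibitem{BL2} S. Bai and L. Lu, Spectral radius of $\{0,1\}$-tensor with prescribed number of ones, {\it Linear Algebra Appl.} 558 (2018) pp. 205--235.

\bibitem{BH} R. A. Brualdi and A. J. Hoffman, On the spectral radius of $(0,1)$-matrices, {\it Linear Algebra Appl.} 65 (1985) pp. 133--146.

\bibitem{CD} J. Cooper and A. Dutle, Spectra of uniform hypergraphs, {\it Linear Algebra Appl.} 436 (2012) pp. 3268--3292.

\bibitem{FTPL} Y. Fan, Y. Tan, X. Peng, and A. Liu, Maximizing spectral radii of uniform hypergraphs with few edges, arXiv:1502.04271.

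\bibitem{FGH} S. Friedland, S. Gaubert, and L. Han, Perron--Frobenius theorem for nonnegative multilinear forms and extensions, {\it Linear Algebra Appl.} 438 (2013) pp. 738--749.

\bibitem{GLM1} V. Gruslys, S. Letzter, and N. Morrison, Hypergraph Lagrangians I: the Frankl--F\"uredi conjecture is false, arXiv:1807.00793.

\bibitem{GLM2} V. Gruslys, S. Letzter, and N. Morrison, Lagrangians of hypergraphs II: when colex is best, arXiv:1907.09797.

\bibitem{HKY} S. Huang, G. O. H. Katona, and E. Yue, The maximum sum of the sizes of all intersections within $m$-size families, arXiv:2407.12171.

\bibitem{KG} X. Kong and G. Ge, On an inverse problem of the Erd\H os--Ko--Rado type theorems, arXiv:2004.01529.

\bibitem{LSQ} H. Li, J. Shao, and L. Qi, The extremal spectral radii of $k$-uniform supertrees, {\it J. Comb. Optim.} 32 (2016) pp. 741--764.

\bibitem{Lu} L. Lu, The maximum $p$-spectral radius of hypergraphs with $m$ edges, arXiv:1803.08653.

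\bibitem{Row} P. Rowlinson, On the maximal index of graphs with a prescribed number of edges, {\it Linear Algebra Appl.} 110 (1988) pp. 43--53.

\bibitem{St} R. P. Stanley, A bound on the spectral radius of graphs with $e$ edges, {\it Linear Algebra Appl.} 87 (1987) pp. 267--269.

\end{thebibliography}
\end{document}
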